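\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rk}{\mathrm{r}}
\newcommand{\pn}{\mathrm{p}}
\DeclareMathOperator{\srr}{srr}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Signed Rectangle Rank: Sharper Bounds and Optimal Amortization}
\author{Claude}
\date{Autonomous unpublished manuscript}

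\begin{document}
\maketitle

\begin{abstract}
The signed rectangle rank of a Boolean matrix counts how many all-1 rectangles must be added and subtracted to obtain it. Hambardzumyan, Lovett and Shirley bounded it by $O(r\log r)$ for matrices of rank $r$, used this to reformulate the log-rank conjecture, and asked whether the logarithm can be removed.

We remove it in the amortized setting. A direct sum of $r^{\eps}$ copies needs only $O(r/\eps)$ rectangles per copy, and as the number of copies grows, the cost per copy converges to exactly $r$. For a single copy, we lower the bound from $(2+o(1))r\log_2 r$ to $(\frac12+o(1))r\log_2 r$, and we also prove a bound of $O(r\log(2\gamma_2))$ in terms of the factorization norm. Whether a single copy always needs only $O(r)$ rectangles remains open.

Our main tool is that every Boolean matrix of rank $r$ has an integer factorization with inner dimension $O(r/\eps)$ and entries at most $r^{\eps}$. As a further application, we obtain a linear bound for all Kronecker products of Boolean matrices of bounded rank.
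\end{abstract}

\section{Introduction}

The log-rank conjecture predicts that a Boolean matrix of low rank can be assembled from few rectangles. To state it, call a matrix \emph{primitive} if it equals $uv^T$ for some $0/1$ vectors $u$ and $v$. The \emph{partitioning number} $\pn(M)$ of a Boolean matrix $M$ is the least number of primitive matrices whose sum is $M$. We write $\rk(M)$ for the real rank, and $\log$ for the logarithm in base $2$.

\begin{conjecture}[Log-rank conjecture \cite{LS88}]\label{conj:logrank}
Every Boolean matrix $M$ satisfies $\log \pn(M)\le(\log \rk(M))^{O(1)}$.
\end{conjecture}

The known bounds are far apart. Sudakov and Tomon \cite{ST}, sharpening a result of Lovett \cite{Lov16}, proved $\log\pn(M)=O(\sqrt{\rk(M)})$, and an exponent slightly below $1/2$ has very recently been reported \cite{MCM26}. In the other direction, there are matrices with $\log \pn(M)=\Omega(\log^2\rk(M))$; see Pabbaraju \cite{Pab26} and the references there.

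Hambardzumyan, Lovett and Shirley \cite{HLS} showed that the gap almost disappears once rectangles may be subtracted. The \emph{signed rectangle rank} $\srr(M)$ is the least $t$ for which $M=\pm R_1\pm\dots\pm R_t$ with every $R_i$ primitive. It satisfies $\rk(M)\le\srr(M)\le\pn(M)$, and their main theorem is that
\begin{equation}\label{eq:HLS}
\srr(M)=O(r\log r)\qquad\text{for every Boolean matrix $M$ of rank $r$.}
\end{equation}
Hence rank may be replaced by $\srr$ in Conjecture~\ref{conj:logrank}. We are not aware of any later improvement of \eqref{eq:HLS}. They also asked whether the trivial lower bound is the truth.

\begin{question}[\cite{HLS}]\label{q:linear}
Does $\srr(M)=O(\rk(M))$ hold for all Boolean matrices $M$?
\end{question}

We sharpen \eqref{eq:HLS} and settle the amortized form of Question~\ref{q:linear}. Let $M^{\oplus s}$ be the block-diagonal matrix formed by $s$ copies of $M$. The \emph{height} of an integer matrix $M$ of rank $r\ge1$ is
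\[
h(M)=\frac{\text{largest absolute value of an $r\times r$ minor of $M$}}{\text{greatest common divisor of the $r\times r$ minors of $M$}}.
\]
If the entries of $M$ lie in $\{0,\pm1\}$, then Hadamard's inequality gives
\begin{equation}\label{eq:hadamard}
0\le \log h(M)\le \tfrac12 r\log r .
\end{equation}

\begin{theorem}[Main Theorem]\label{thm:main}
Let $M$ be a Boolean matrix of rank $r\ge1$ and height $h$.
\begin{enumerate}
\item[(i)] For a single copy,
\[
\srr(M)\le \log h+O\Big(r\log\Big(2+\frac{\log h}{r}\Big)\Big)\le\Big(\frac12+o(1)\Big)r\log r .
\]
\item[(ii)] For every $s\ge1$,
\[
\frac{\srr(M^{\oplus s})}{s}= O\Big(r+\frac{\log h}{\log 2s}\Big)=O\Big(r+\frac{r\log r}{\log 2s}\Big).
\]
\item[(iii)] In the limit,
\[
\lim_{s\to\infty}\frac{\srr(M^{\oplus s})}{s}=r .
\]
\end{enumerate}
\end{theorem}

For comparison with part (i), the proof in \cite{HLS} gives $(2+o(1))r\log r$. It spends two rectangles on each member of a set of columns with distinct subset sums. The largest subset of $\{0,1\}^r$ with this property has size $(\frac12+o(1))r\log r$ \cite{Lin65,CM66}, so a sharp general bound on such sets would give $(1+o(1))r\log r$. Part (i) gains a further factor of two.

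Part (ii) contains \eqref{eq:HLS} as the case $s=1$. Its bound is $o(r\log r)$ whenever $r,s\to\infty$, and it has the optimal order $O(r)$ once $s\ge r^{\eps}$ for a fixed $\eps>0$. Part (iii) attains the optimal constant as well. We do not resolve Question~\ref{q:linear} itself: for a single worst-case matrix, we improve \eqref{eq:HLS} only by a constant factor.

For a single matrix of small norm the gain is larger. Let $\gamma_2(M)$ be the minimum, over real factorizations $M=XY$, of the largest Euclidean norm of a row of $X$ times the largest Euclidean norm of a column of $Y$. The Cauchy--Binet formula, together with the Cauchy--Schwarz and Hadamard inequalities, bounds every $r\times r$ minor of $M$ by $\gamma_2(M)^r$. Part (i) therefore gives the following bound, which is $o(r\log r)$ when $\gamma_2(M)=r^{o(1)}$.

\begin{corollary}
Every Boolean matrix $M$ of rank $r\ge 1$ satisfies $\srr(M)=O(r\log(2\gamma_2(M)))$.
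\end{corollary}

Part (iii), combined with $\srr(M^{\oplus s})\ge s\cdot\rk(M)$, turns Question~\ref{q:linear} into a direct sum problem.

\begin{corollary}
Question~\ref{q:linear} has a positive answer if and only if there is a constant $c>0$ such that $\srr(M^{\oplus s})\ge cs\cdot\srr(M)$ for all Boolean matrices $M$ and all $s$.
\end{corollary}

Part (iii) also shows that a lower bound on $\srr$ which is additive under direct sums can never exceed the rank.

\paragraph*{Factorizations with small entries.}
Up to a constant factor, $\srr(M)$ is the least inner dimension of a factorization $M=UV$ with entries in $\{0,\pm1\}$. The heart of part (ii) is a strengthening of \eqref{eq:HLS} which shows that the logarithm shrinks when larger entries are allowed.

\begin{theorem}\label{thm:factor}
Let $M$ be a matrix with entries in $\{0,\pm1\}$, of rank $r\ge1$ and height $h$, and let $K\ge1$. Then $M=UV$ for integer matrices $U,V$ whose entries have absolute value at most $K$, with inner dimension
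\[
O\Big(r+\frac{\log h}{\log 2K}\Big)=O\Big(r+\frac{r\log r}{\log 2K}\Big).
\]
\end{theorem}

\paragraph*{Kronecker products.}
A natural way to seek a counterexample to Question~\ref{q:linear} is to take Kronecker powers of a small matrix with $\srr(M)>\rk(M)$. We show that this always fails.

\begin{theorem}\label{thm:kron}
For every $r$ there is a constant $C_r$ with the following property. If $M=M_1\otimes\dots\otimes M_k$, where $k$ is arbitrary and each $M_i$ is Boolean of rank at most $r$, then $\srr(M)\le C_r\cdot\rk(M)$.
\end{theorem}

\paragraph*{Related techniques.}
The passage from distinct subset sums to signed rectangles is taken from \cite{HLS}. Sets with distinct subset sums are known in additive combinatorics as \emph{dissociated} sets; see \cite{CH}. Bounding their size by subdeterminants is a form of Siegel's lemma \cite{BV83}, and has been used to find sparse solutions of integer linear systems \cite{ADOO17}. What part (i) adds is the observation that the rows and the columns share the height between them. The proof of Theorem~\ref{thm:factor} uses Fourier estimates for lazy random walks, in the tradition of Hal\'asz \cite{Hal77} and Kahn, Koml\'os and Szemer\'edi \cite{KKS95}.

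\paragraph*{Organization.}
Section~\ref{sec:main} proves the Main Theorem, assuming Theorem~\ref{thm:factor} for part (ii). Section~\ref{sec:factor} proves Theorem~\ref{thm:factor}, and Section~\ref{sec:kron} treats Kronecker products.

\section{Proof of the Main Theorem}\label{sec:main}

The definition of $\srr$ applies to every integer matrix. The measure is subadditive, submultiplicative under Kronecker products, and invariant under transposition. It does not increase when rows or columns are deleted or repeated, or when zero rows or columns are inserted.

We start with part (i). The first step is to choose the better side of the matrix.

\begin{claim}\label{cl:side}
Let $M$ be an integer matrix of rank $r\ge 1$ and height $h$. After possibly transposing $M$, there is an integer factorization $M=AB$ of inner dimension $r$ in which every $r\times r$ minor of $B$ has absolute value at most $\sqrt h$.
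\end{claim}

\begin{proof}
In any integer factorization $M=AB$ of inner dimension $r$, the $r\times r$ minors of $M$ are exactly the products of an $r\times r$ minor of $A$ and one of $B$. Thus $h=h(A)h(B)$. The column space of $M$ determines the maximal minors of $A$ up to a common scalar, so it determines $h(A)$. Likewise, the row space determines $h(B)$. Transposing $M$ exchanges the two numbers, so we may assume $h(B)\le\sqrt h$.

Now let the columns of $A$ be a basis of the lattice generated by the columns of $M$. Then $B$ is integral, and $BC=I$ for some integer matrix $C$. By Cauchy--Binet, the maximal minors of $B$ have greatest common divisor $1$. Their largest absolute value is therefore $h(B)$.
\end{proof}

\begin{claim}\label{cl:count}
Let $B$ be as in Claim~\ref{cl:side}, let $v_1,\dots,v_t$ be columns of $B$ with repetitions allowed, and let $k\ge1$. The number of integer points in $Q=\{\sum_i c_iv_i: c_i\in[0,k]\}$ is at most
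\[
\sqrt h\cdot k^r\cdot\big(e(t/r+2)\big)^r .
\]
\end{claim}

\begin{proof}
Take a nonsingular $r\times r$ submatrix $B_0$ of $B$ and put $P=B_0[0,1)^r$. The sets $P+B_0z$ with $z\in\Z^r$ tile $\R^r$, and each contains exactly $|\det B_0|=\mathrm{vol}(P)$ integer points. The tiles that meet $Q$ lie inside $Q+P-P$, so the volume of this set bounds the number we want.

The set $Q+P-P$ lies in a translate of the zonotope generated by $kv_1,\dots,kv_t$ and two copies of each column of $B_0$. The volume of a zonotope $\sum_i[0,1]u_i\subseteq\R^r$ is the sum of $|\det(u_i:i\in I)|$ over all index sets $I$ of size $r$ \cite{She74}. Here there are $\binom{t+2r}{r}\le(e(t/r+2))^r$ terms, each at most $k^r\sqrt h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Write $M=AB$ as in Claim~\ref{cl:side}. Following \cite{HLS}, take a maximal set $S$ of columns of $B$ with distinct subset sums, and let $t=|S|$. Adding any other column to $S$ creates two equal subset sums, exactly one of which uses the new column. Hence every column of $B$ is a combination of $S$ with coefficients in $\{0,\pm1\}$.

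Multiplying by $A$ gives $M=UV$, where $U$ consists of $t$ columns of $M$ and $V$ has entries in $\{0,\pm1\}$. Separating the positive and negative entries in each row of $V$ shows that $\srr(M)\le2t$.

Put $x=t/r$ and $H=(\log h)/r$. The $2^t$ subset sums are distinct, so Claim~\ref{cl:count} with $k=1$ yields
\[
x\le H/2+\log(e(x+2)).
\]
Since $\log(e(x+2))\le x/2+3$, we get $x\le H+6$. Substituting this back gives
\[
\srr(M)\le 2t\le \log h+2r\log\big(e(H+8)\big).
\]
The second inequality in part (i) follows from \eqref{eq:hadamard}.
\end{proof}

For parts (ii) and (iii), we show that integer multipliers are almost free in a direct sum. For positive integers $K$ and $s$, define the matrix
\[
W_{K,s}\big((a,i),(b,j)\big)=ab\cdot[i=j],\qquad a,b\in\{-K,\dots,K\},\quad i,j\in[s].
\]

\begin{claim}\label{cl:gadget}
For every prime $q\ge K$, we have $\srr(W_{K,s})\le\lceil s/q^4\rceil\,(q+K)^4$. In particular, $\srr(W_{K,s})\le32s$ whenever $s\ge(2K)^4$.
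\end{claim}

\begin{proof}
First consider the matrix $Y((a,i),j)=a\cdot[i=j]$, where $|a|\le K$ and $i,j$ are points of the plane $\F_q^2$. Fix $K$ distinct directions, and let $L_k(i)$ be the line through $i$ in the $k$-th direction. Set
\[
P(a,i)=\bigcup_{k=1}^{|a|}L_k(i)\setminus\{i\}.
\]
Two of these lines meet only at $i$, so $\one_{P(a,i)}=\sum_{k\le|a|}\one_{L_k(i)}-|a|\one_{\{i\}}$. Row $(a,i)$ of $Y$ therefore equals
\[
a\one_{\{i\}}=
\begin{cases}
\one_{P(a,i)}-\sum_{k\le|a|}\one_{L_k(i)} &\text{if }a\le0,\\[3pt]
\one_{\F_q^2\setminus P(a,i)}+\sum_{k\le a}\one_{L_k(i)}-\one_{\F_q^2}&\text{if }a>0 .
\end{cases}
\]
The first terms form a Boolean matrix with $q^2$ columns, which costs at most $q^2$ rectangles. Each of the $Kq$ lines costs one positive and one negative rectangle, and the last term costs one rectangle. Hence $\srr(Y)\le q^2+2Kq+1\le(q+K)^2$.

Identify $[q^4]$ with $\F_q^2\times\F_q^2$. Then
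\[
W_{K,q^4}\big((a,i_1,i_2),(b,j_1,j_2)\big)=Y((a,i_1),j_1)\cdot Y((b,j_2),i_2).
\]
So $W_{K,q^4}$ is $Y\otimes Y^T$ up to relabeling, and its signed rectangle rank is at most $(q+K)^4$. Splitting $[s]$ into $\lceil s/q^4\rceil$ sets of size at most $q^4$ proves the first bound. For the second, take a prime $q\in[K,2K]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii) and (iii)]
Suppose that $M=UV$ is an integer factorization with inner dimension $t$ and entries bounded by $K$ in absolute value. Then
\[
M^{\oplus s}\big((x,i),(y,j)\big)=\sum_{k=1}^t W_{K,s}\big((U(x,k),i),(V(k,y),j)\big),
\]
and consequently
\begin{equation}\label{eq:transfer}
\srr(M^{\oplus s})\le t\cdot\srr(W_{K,s}).
\end{equation}
For $s<16$, part (ii) follows from part (i). For $s\ge16$, apply Theorem~\ref{thm:factor} with $K=\lfloor s^{1/4}/2\rfloor$. Then $\log 2K=\Omega(\log 2s)$ and $\srr(W_{K,s})\le32s$, so \eqref{eq:transfer} gives part (ii).

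For part (iii), fix an integer factorization with $t=r$, and let $K$ bound its entries. By \eqref{eq:transfer} and Claim~\ref{cl:gadget},
\[
\limsup_{s\to\infty}\frac{\srr(M^{\oplus s})}{s}\le r(1+K/q)^4
\]
for every prime $q\ge K$. Let $q\to\infty$. The matching lower bound is $\srr(M^{\oplus s})\ge\rk(M^{\oplus s})=rs$.
\end{proof}

\begin{remark}
The blocks in \eqref{eq:transfer} need not be equal, since $U$ and $V$ may depend on the block. Thus a direct sum of any $s$ Boolean matrices of rank at most $r$ has signed rectangle rank $O(rs(1+\log r/\log 2s))$.
\end{remark}

\begin{remark}
Amortization is needed for the equality in part (iii). Let the columns $c_0,\dots,c_3$ of $M$ be the successive cyclic shifts of $(1,1,0,0)^T$, so that $\rk(M)=3$. A decomposition into three signed rectangles would give a Boolean basis of the column space in which each basis vector is used with only one sign. The only nonzero Boolean vectors in that space are the $c_i$ and $\one$. Up to rotation, the basis is therefore $\{c_0,c_1,\one\}$ or $\{c_3,c_0,c_1\}$. In both cases the coefficient of $c_0$ is $1$ in column $c_0$ and $-1$ in column $c_2$. Hence $\srr(M)=4$.
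\end{remark}

\section{Factorizations with small entries}\label{sec:factor}

We now prove Theorem~\ref{thm:factor}. Write $M=AB$ as in Claim~\ref{cl:side}. We look for a few vectors, each a short combination of columns of $B$, which generate all columns of $B$ with small coefficients.

The proof has three steps. We first choose a long list $S$ of columns whose random combinations are so spread out that one more column makes little difference. We then compress $S$ at random into a short list $G$ which is almost as well spread. Finally, we show that only a few columns need to be added to $G$.

The factorization in the proof of Theorem~\ref{thm:main}(i) also works when $M$ has entries in $\{0,\pm1\}$. It has inner dimension at most $6r+\log h$ and entries in $\{0,\pm1\}$. We may therefore assume that $K$ exceeds a large absolute constant. Let $J$ be the largest power of two with $4^J\le K$, and put
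\[
d=\lceil r+(\log h)/J\rceil .
\]
Then $J$ is large and $J>(\log K)/4$, so it suffices to achieve inner dimension $O(d)$.

For a positive integer $w$, let $\xi_w$ be a sum of $w$ independent variables which take the values $-1,0,1$ with probabilities $\frac16,\frac23,\frac16$. Its support is $\{-w,\dots,w\}$, its variance is $w/3$, and
\[
\E\, e^{2\pi i\alpha\xi_w}=e^{-w\phi(\alpha)},\qquad\text{where}\quad \phi(\alpha)=-\ln\big(1-\tfrac23\sin^2\pi\alpha\big).
\]
Write $\|\alpha\|$ for the distance from $\alpha$ to the nearest integer. Since $y\le-\ln(1-y)\le2y$ on $[0,\frac23]$ and $2\|\alpha\|\le|\sin\pi\alpha|\le\pi\|\alpha\|$, we have
\begin{equation}\label{eq:phi}
2\|\alpha\|^2\le\phi(\alpha)\le14\|\alpha\|^2\qquad\text{and}\qquad\phi(\alpha)\le2(1-e^{-\phi(\alpha)}).
\end{equation}
In particular, Fourier inversion shows that every value of $\xi_w$ has probability at most $2/\sqrt w$.

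For a list $S=(v_1,\dots,v_t)$ of vectors in $\Z^r$ and for $\theta\in(\R/\Z)^r$, define
\[
\Phi_S(\theta)=\sum_{i=1}^t\phi(\ip{\theta}{v_i}),\qquad
Z(S,w)=\int e^{-w\Phi_S(\theta)}\,d\theta=\Pr\Big[\sum_{i=1}^t\xi_w^{(i)}v_i=0\Big].
\]
Here the $\xi^{(i)}_w$ are independent copies of $\xi_w$, and all integrals are over $(\R/\Z)^r$. The quantity $Z(S,w)$ does not increase when $w$ grows or when $S$ is extended.

The random sum has a positive Fourier transform, so $0$ is its most likely value. Hence $1/Z(S,w)$ is at most the size of its support. If $S$ consists of $t$ columns of $B$ and $w\le2^J$, then Claim~\ref{cl:count} with $k=2w$ gives
\begin{equation}\label{eq:Zlower}
\ln\frac1{Z(S,w)}\le dJ+r\ln(t/r+2)\le 2dJ+\frac{t}{20J}.
\end{equation}
The last step uses $\ln y\le y/(20J)+\ln(20J)$.

\begin{claim}\label{cl:saturate}
Let $D=12d$. There are a list $S$ of at most $40dJ^2$ columns of $B$ and a power of two $w\in[2^{J/2},2^J]$ with the following properties. Put $Z=Z(S,w)$, and let $\nu$ be the probability measure with density $e^{-w\Phi_S}/Z$.
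\begin{enumerate}
\item[(a)] Every column $b$ of $B$ satisfies $\E_{\theta\sim\nu}\,\phi(\ip{\theta}{b})\le1/5$.
\item[(b)] We have $w^DZ\ge1$, and $Z(S,w')\le(2w/w')^DZ$ for all integers $1\le w'\le w$.
\item[(c)] We have $w\,\E_\nu\Phi_S\le2D$.
\end{enumerate}
\end{claim}

\begin{proof}
Start with the empty list. As long as some column $b$ and some $j\in[J]$ satisfy $Z((S,b),2^j)<0.9\,Z(S,2^j)$, append $b$ to $S$. After $t$ steps, some $j$ has been used at least $t/J$ times. Since $\ln(10/9)>1/10$, inequality \eqref{eq:Zlower} gives
\[
\frac{t}{10J}\le2dJ+\frac{t}{20J}.
\]
Thus the process stops with $t\le40dJ^2$. Another use of \eqref{eq:Zlower} shows that $Z(S,2^J)\ge e^{-4dJ}\ge2^{-JD/2}$.

Choose $w\in\{1,2,4,\dots,2^J\}$ to maximize $w^DZ(S,w)$. The maximum is at least $2^{JD/2}$, so $w\ge2^{J/2}$ and $w^DZ\ge1$. The rest of (b) follows from maximality, after rounding $w'$ down to a power of two.

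For (c), Jensen's inequality and maximality give
\[
\exp\big(\tfrac w2\E_\nu\Phi_S\big)\le\E_\nu\, e^{w\Phi_S/2}=Z(S,w/2)/Z\le2^D .
\]
For (a), the stopping rule says that $\E_\nu\, e^{-w\phi(\ip{\theta}{b})}\ge0.9$, while \eqref{eq:phi} gives $\phi\le2(1-e^{-w\phi})$.
\end{proof}

Fix these $S$, $w$, $Z$ and $\nu$, and let $m=16D$. Append at most $m$ zero vectors so that the length $t$ of $S=(v_1,\dots,v_t)$ is a positive multiple of $m$. This leaves $\Phi_S$ unchanged, and still $t=O(dJ^2)$. Set
\[
N=2^{J/16},\qquad\lambda=2J,\qquad a=\frac{8w}{\lambda N},\qquad\ell=\frac{2\lambda t}{m}.
\]
Since $J$ is a large power of two and $N^8\le w\le N^{16}$, these are positive integers, with
\[
8N^4\le a\le2^J\qquad\text{and}\qquad\ell=O(J^3).
\]

To compress $S$, draw independent uniform indices $i_1,\dots,i_\ell\in[t]$ and independent copies $c_1,c_1',\dots,c_\ell,c_\ell'$ of $\xi_a$. Form the pair
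\[
g=\sum_{k=1}^\ell c_kv_{i_k},\qquad g'=\sum_{k=1}^\ell c'_kv_{i_k}.
\]
Let $G$ be the list of $2m$ vectors obtained from $m$ independent pairs of this kind.

We use pairs because a single multiplier would confine all the coefficients to its multiples, whereas two random multipliers usually have a small common divisor. For a nonzero pair $(\eta,\eta')\in\{-N,\dots,N\}^2$, write
\[
q=\gcd(\eta,\eta'),\qquad\rho=\max(|\eta|,|\eta'|)/q .
\]

\begin{claim}\label{cl:bezout}
For every such pair and every real $\alpha$,
\[
a\big(\phi(\eta\alpha)+\phi(\eta'\alpha)\big)\ge\min\big\{a\rho^2\phi(q\alpha)/8,\ 1\big\}.
\]
\end{claim}

\begin{proof}
If $\|\eta\alpha\|$ or $\|\eta'\alpha\|$ is at least $1/(4N^2)$, then the left side is at least $a/(8N^4)\ge1$ by \eqref{eq:phi}. Otherwise, write $q=x\eta+x'\eta'$ with integers $|x|,|x'|\le N$. This shows that $\|q\alpha\|\le1/(2N)$, and hence $\|\rho q\alpha\|=\rho\|q\alpha\|$. One of $\eta,\eta'$ equals $\pm\rho q$, so the left side is at least $2a\rho^2\|q\alpha\|^2\ge a\rho^2\phi(q\alpha)/7$.
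\end{proof}

\begin{claim}\label{cl:spread}
We have $\E_G\,Z(G,N)\le2^{O(d)}Z$.
\end{claim}

\begin{proof}
Let $\eta,\eta'$ be independent copies of $\xi_N$, and abbreviate $\theta_j=\ip{\theta}{v_j}$. Define
\[
f_{\eta,\eta'}(\theta)=\E_{g,g'}\,e^{2\pi i\ip{\theta}{\eta g+\eta'g'}}
=\Big(\frac1t\sum_{j=1}^te^{-a(\phi(\eta\theta_j)+\phi(\eta'\theta_j))}\Big)^{\ell}.
\]
The $m$ pairs are independent, so $\E_GZ(G,N)=\int(\E_{\eta,\eta'}f_{\eta,\eta'})^m\,d\theta$. The triangle inequality in $L^m$ gives
\begin{equation}\label{eq:minkowski}
\big(\E_GZ(G,N)\big)^{1/m}\le\E_{\eta,\eta'}\|f_{\eta,\eta'}\|_{L^m}.
\end{equation}
As $m=O(d)$, it suffices to bound the right side by $O(Z^{1/m})$.

The pair $(0,0)$ has probability at most $4/N$. By Claim~\ref{cl:saturate}(b), $\|f_{0,0}\|_{L^m}=1\le w^{1/16}Z^{1/m}\le NZ^{1/m}$. Its contribution is therefore at most $4Z^{1/m}$.

Now fix a nonzero pair, and put $y_j=\min\{a\rho^2\phi(q\theta_j)/8,1\}$. Let $w'=\min\{w,\,w\rho^2/N\}$, which is a positive integer, and note that $\lambda a\rho^2/8=w\rho^2/N$. By Claim~\ref{cl:bezout} and the inequality $e^{-y}\le1-y/2$ on $[0,1]$,
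\[
f_{\eta,\eta'}(\theta)^m\le\Big(1-\frac1{2t}\sum_jy_j\Big)^{\ell m}\le\prod_{j=1}^te^{-\lambda y_j}\le\prod_{j=1}^t\big(e^{-w'\phi(q\theta_j)}+e^{-\lambda}\big).
\]
The map $\theta\mapsto q\theta$ preserves the measure on the torus, so $q$ disappears when we integrate. Let $S\setminus I$ denote $S$ with the positions in $I$ deleted. Since $\Pr[\xi_{w'}=0]\ge1/(2w'+1)$, we have $Z(S\setminus I,w')\le(2w'+1)^{|I|}Z(S,w')$. Expanding the product gives
\[
\int f_{\eta,\eta'}^m\,d\theta\le\sum_{I\subseteq[t]}e^{-\lambda|I|}Z(S\setminus I,w')
\le\big(1+(2w'+1)e^{-\lambda}\big)^tZ(S,w')\le e^dZ(S,w').
\]
The last step holds because $t(2^{J+1}+1)e^{-2J}\le d$ for large $J$. Claim~\ref{cl:saturate}(b) now implies
\begin{equation}\label{eq:fnorm}
\|f_{\eta,\eta'}\|_{L^m}\le 2\max\{1,\sqrt N/\rho\}^{1/8}\,Z^{1/m}.
\end{equation}

It remains to show that $\rho$ is rarely much smaller than $\sqrt N$. Let $z\ge1$ and $T=z^{1/3}\sqrt N$. By Chebyshev's inequality, $(\eta,\eta')$ falls outside $[-T,T]^2$ with probability at most $z^{-2/3}$. Inside this square, each value of $\rho$ arises from at most $8\rho\cdot T/\rho=8T$ pairs, and each pair has probability at most $4/N$. Therefore
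\[
\Pr\big[(\eta,\eta')\ne(0,0)\text{ and }\sqrt N/\rho\ge z\big]\le z^{-2/3}+\frac{\sqrt N}{z}\cdot8T\cdot\frac4N=33z^{-2/3}.
\]
Since $1/8<2/3$, this tail bound and \eqref{eq:fnorm} show that the nonzero pairs also contribute $O(Z^{1/m})$ to \eqref{eq:minkowski}.
\end{proof}

\begin{claim}\label{cl:energy}
We have $\E_G\big[N\,\E_\nu\Phi_G\big]=O(d)$.
\end{claim}

\begin{proof}
Fix $\theta$, and represent each $\ip{\theta}{v_j}$ by a real number in $[-\frac12,\frac12]$. The coefficients $c_k$ are independent, with mean $0$ and variance $a/3$. By \eqref{eq:phi},
\[
\E_g\,\phi(\ip{\theta}{g})\le14\cdot\frac{\ell a}{3t}\sum_{j=1}^t\|\ip{\theta}{v_j}\|^2\le\frac{7\ell a}{3t}\Phi_S(\theta).
\]
Sum over the $2m$ vectors of $G$ and use $m\ell aN/t=16w$. This gives $N\,\E_G\Phi_G(\theta)\le75w\,\Phi_S(\theta)$. Now average over $\nu$ and apply Claim~\ref{cl:saturate}(c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:factor}]
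By the last two claims and Markov's inequality, we can fix $G$ so that
\begin{equation}\label{eq:goodG}
Z(G,N)\le2^{O(d)}Z\qquad\text{and}\qquad N\,\E_\nu\Phi_G=O(d).
\end{equation}
Choose columns $b_1,b_2,\dots$ of $B$ greedily. Given $b_1,\dots,b_k$, consider the random vector
\[
X_k=\sum_{g\in G}\xi_N^{(g)}g+\sum_{j=1}^k\xi_1^{(j)}b_j
\]
with independent coefficients. If some column of $B$ lies outside the support of $X_k$, let $b_{k+1}$ be such a column. Otherwise, stop.

The support of $X_k$ is symmetric, so it contains neither $b_{k+1}$ nor $-b_{k+1}$. Thus $X_{k+1}$ can vanish only when the new coefficient is $0$, and $\Pr[X_{k+1}=0]=\frac23\Pr[X_k=0]$. After $k$ steps,
\begin{align*}
(2/3)^kZ(G,N)&=\int\exp\Big(-N\Phi_G(\theta)-\sum_{j=1}^k\phi(\ip{\theta}{b_j})\Big)\,d\theta\\
&\ge Z\cdot\E_\nu\exp\Big(-N\Phi_G(\theta)-\sum_{j=1}^k\phi(\ip{\theta}{b_j})\Big)\\
&\ge Z\cdot\exp\big(-O(d)-k/5\big).
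\end{align*}
The first inequality holds because the density of $\nu$ is at most $1/Z$. The second follows from Jensen's inequality, \eqref{eq:goodG} and Claim~\ref{cl:saturate}(a). Since $\ln(3/2)>2/5$, comparison with \eqref{eq:goodG} gives $k=O(d)$.

When the process stops, every column of $B$ is an integer combination of $G$ and $b_1,\dots,b_k$, with coefficients at most $N\le K$ in absolute value. Write this as $B=CV$, where the columns of $C$ are these $2m+k=O(d)$ vectors, and set $U=AC$. Then $M=UV$.

Each column of $U$ is an integer combination of at most $\ell$ columns of $M$, with coefficients at most $a$ in absolute value. The entries of $U$ are therefore bounded by $\ell a=O(J^32^J)$, which is at most $4^J\le K$ for large $J$.
\end{proof}

\section{Extending the linear bound to Kronecker products}\label{sec:kron}

A direct sum has a factorization in which each row and each column uses only a small part of the inner coordinates. For matrices of moderate size, this sparsity is all that we need.

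\begin{claim}\label{cl:sparse}
Let $M$ have at most $n$ rows and at most $n$ columns. Let $M=UV$ be an integer factorization with inner dimension $t$, whose entries are bounded in absolute value by a positive integer $K$. Suppose that each row of $U$ and each column of $V$ has at most $\delta t$ nonzero entries, where $1/t\le\delta\le(2K)^{-8}$. Then
\[
\srr(M)\le64L^2t,\qquad\text{where}\quad L=\Big\lceil\frac{2\log(4nt)}{\log(1/\delta)}\Big\rceil .
\]
\end{claim}

\begin{proof}
Let $s=(2K)^4$, so that $s\le\delta^{-1/2}\le t$. Permute the inner coordinates at random and cut them into $\lceil t/s\rceil$ groups of size at most $s$. A fixed row of $U$ or column of $V$ has at least $L$ nonzero entries in a fixed group with probability at most $(s\delta)^L\le\delta^{L/2}\le1/(4nt)$. By a union bound, some permutation avoids all these events.

Within one group, we can then split $U$ into a sum of $L$ matrices with at most one nonzero entry in each row. Similarly, we split $V$ into $L$ matrices with at most one nonzero entry in each column. Each of the $L^2$ resulting products is obtained from $W_{K,s}$ by selecting rows and columns, possibly with repetition. By Claim~\ref{cl:gadget}, the group costs at most $32L^2s$ rectangles. There are at most $2t/s$ groups.
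\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kron}]
Implied constants in this proof may depend on $r$. Let $r_i=\rk(M_i)$. The case of a zero factor is trivial, and a Boolean factor of rank one is primitive and can be dropped. So assume $r_i\ge2$ for all $i$.

Each factor has at most $n_0=2^r$ distinct rows and at most $n_0$ distinct columns. By deleting and repeating rows and columns, we may assume that each factor is $n_0\times n_0$ and has no zero row or column. This changes neither $\rk(M)$ nor $\srr(M)$. We may also assume that $k$ is large in terms of $r$, since $\srr(M)\le n_0^k$.

Split $[k]$ into sets $H_1,H_2$ of size at least $k/3$, and put $u=\lfloor k/(3n_0)\rfloor$. Assign to each row index $x\in[n_0]^k$ a symbol $\alpha$ that occurs in at least $u$ positions of $H_1$. Assign to each column index a symbol $\beta$ that occurs in at least $u$ positions of $H_2$. This divides $M$ into at most $n_0^2$ blocks, so it suffices to treat the block of one pair $(\alpha,\beta)$.

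Choose a $1$-entry of each $M_i$, in row $\alpha$ if $i\in H_1$ and in column $\beta$ if $i\in H_2$. Let $R_i$ be the outer product of the column and the row through this entry, and set $M_i'=M_i-R_i$. This is one step of Gaussian elimination. The matrix $M_i'$ has rank $r_i-1$, has entries in $\{0,\pm1\}$, and vanishes on the chosen row and column.

Expanding the Kronecker product gives $M=\sum_{I\subseteq[k]}P_I$, where the $i$-th factor of $P_I$ is $M_i'$ for $i\in I$ and $R_i$ otherwise. Each $P_I$ has entries in $\{0,\pm1\}$ and rank $r_I=\prod_{i\in I}(r_i-1)\le r^k$.

Apply Theorem~\ref{thm:factor} to each $P_I$ with $K=\lfloor2^{u/8}/2\rfloor$. Since $\log 2K=\Omega(k)$, we obtain factorizations $P_I=U_IV_I$ of inner dimension $O(r_I)$. Pad them with zeros so that the inner dimension is exactly $cr_I$, for an integer $c$ depending only on $r$. Whenever a row of $P_I$ vanishes, replace the corresponding row of $U_I$ by zero, and do the same for the columns of $V_I$. The products are unchanged. Concatenating them gives $M=UV$ with inner dimension
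\[
t=c\sum_{I\subseteq[k]}r_I=c\prod_{i=1}^kr_i=c\cdot\rk(M).
\]

Let $x$ be a row of our block, and let $F\subseteq H_1$ consist of $u$ positions at which $x$ equals $\alpha$. Row $x$ of $P_I$ vanishes unless $I\cap F=\emptyset$. The number of nonzero entries in row $x$ of $U$ is therefore at most
\[
c\sum_{I\cap F=\emptyset}r_I=c\prod_{i\notin F}r_i\le2^{-u}t .
\]
The same argument with $H_2$ and $\beta$ applies to the columns of the block.

Claim~\ref{cl:sparse} now applies to the block with $\delta=2^{-u}$ and $n=n_0^k$. We have $\log(4nt)=O(k)$ and $\log(1/\delta)=\Omega(k)$, so $L=O(1)$. Hence the block has signed rectangle rank $O(\rk(M))$.
\end{proof}

\end{document}
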